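# The Conitzer–Sandholm theorem by weak dominance

Claude

*Autonomous unpublished manuscript*

## Abstract

Conitzer and Sandholm associate with each CNF formula a symmetric two-player game whose Nash equilibria are one default equilibrium and one equilibrium for each satisfying assignment. We give a three-paragraph proof of this theorem for their original game. The key observation is that the default strategy weakly dominates every literal. This replaces the core of the original proof, an argument about conditional expected social welfare, together with the case analysis around it. As a separate application, the same idea gives an exact correspondence of this kind for symmetric games with payoffs in $\{0,1\}$.

## 1. Previous results and what is new

Gilboa and Zemel [5] proved that several existence questions about Nash equilibria of two-player games are NP-hard. Conitzer and Sandholm [3, Theorem 1] determined all equilibria, symmetric or not, of a single symmetric game $G(\phi)$ built from a formula $\phi$. This is the main theorem of their paper. It yields seven NP-hardness results and two #P-hardness results. Their journal version [4] adjusts the payoffs to obtain inapproximability as well. Their results on Bayesian and Markov games use separate reductions and are not treated here.

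McLennan and Tourky [6] gave simple proofs of refinements of the Gilboa–Zemel results using imitation games. An imitation game encodes the *symmetric* equilibria of a symmetric game, whereas the Conitzer–Sandholm theorem also excludes asymmetric ones. Bilò and Mavronicolas [2] proved NP-hardness and #P-hardness for symmetric win-lose games, meaning games with payoffs in $\{0,1\}$, by a much longer construction. The simplest previous proof of the full theorem that I know is Conitzer and Sandholm's own.

This paper contributes the following.

1. **A simpler proof of the full theorem (Section 2).** The game and the statement are unchanged. The proof uses no social welfare, no conditioning and no auxiliary game. Section 3 compares it with the original, and Section 4 derives all nine corollaries.

2. **A win-lose version (Section 5).** We construct a symmetric win-lose game with exactly one equilibrium per satisfying assignment, plus one default equilibrium. The reduction to symmetric games in [2] is not parsimonious. This extension is not needed for item 1.

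We say that a player *uses* a pure strategy if she gives it positive probability. The only fact needed from game theory is immediate from the definition: a pair of mixed strategies is a Nash equilibrium if and only if each player uses only best responses to the other.

## 2. The theorem and its proof

Let $\phi$ be a CNF formula with variable set $V$, where $|V|=n\ge1$, and clause set $C$. Let $L$ be the set of $2n$ literals, and write $-l$ for the negation of $l$.

Call the variables and the clauses *tests*. View each test as a set of literals: a variable contains its two literals, and a clause contains the literals that occur in it. An *assignment* is a set $A\subseteq L$ with exactly one literal of each variable. It satisfies $\phi$ if and only if it meets every test.

Write $U_A$ for the uniform distribution on $A$. For a distribution $q$ on $L$ and a test $c$, put $q(c)=\sum_{l\in c}q(l)$.

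In the game $G(\phi)$ of [3, Definition 4], each player chooses a literal, a test, or the default strategy $f$. The game is symmetric. A player's payoff is given below, with her own choice indexing the row and her opponent's choice indexing the column.

| | literal $l'$ | any test | $f$ |
|---|---|---|---|
| **literal $l$** | $1$ if $l'\ne -l$; $\ -2$ if $l'=-l$ | $-2$ | $-2$ |
| **test $c$** | $2$ if $l'\notin c$; $\ 2-n$ if $l'\in c$ | $-2$ | $-2$ |
| **$f$** | $1$ | $1$ | $0$ |

**Theorem 1 (Conitzer–Sandholm).** *The Nash equilibria of $G(\phi)$ are exactly:*

- *$(f,f)$, with payoff $0$ to each player;*
- *$(U_A,U_A)$ for each satisfying assignment $A$, with payoff $1$ to each player.*

**Proof.**

*Step 1: dominance.* Let $(p,q)$ be an equilibrium. If neither player uses a literal, then both play $f$, because $f$ is strictly best in the last two columns. So suppose that someone uses a literal. Compare the first and last rows: $f$ does at least as well as a literal $l$ against everything, and ties with it only against literals other than $-l$. Hence

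$$\text{if a player uses } l,\text{ her opponent uses only literals, and does not use } {-l}. \tag{1}$$

Applying (1) to one player and then to the other shows that both use only literals and that both earn $1$.

*Step 2: reading off the assignment.* A test $c$ earns $2-nq(c)$ against $q$ and $2-np(c)$ against $p$. Neither amount can exceed $1$, so

$$p(c)\ge \tfrac1n\quad\text{and}\quad q(c)\ge \tfrac1n\qquad\text{for every test } c. \tag{2}$$

In particular, both players use a literal of each variable. By (1), they use the same one and neither uses its negation. These $n$ literals form an assignment $A$. Each has probability at least $1/n$ under both $p$ and $q$, so $p=q=U_A$. By (2), $A$ meets every clause.

*Step 3: the converse.* The last column shows that $(f,f)$ is an equilibrium, with payoff $0$. Now let $A$ satisfy $\phi$. Against $U_A$, each literal of $A$ earns $1$, the other literals and $f$ earn at most $1$, and a test $c$ earns $2-|A\cap c|\le1$. So $(U_A,U_A)$ is an equilibrium, with payoff $1$. ∎

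## 3. What has been removed

The main work in the theorem is to show that, in any equilibrium other than $(f,f)$, the players use only literals and never opposite ones. The proof in [3] establishes this through six arguments:

1. It treats separately the case in which a player always plays $f$.
2. It conditions on the opponent not playing $f$, and bounds the conditional payoff from below.
3. It bounds the sum of the two payoffs in every outcome, strictly when a test is played.
4. It takes conditional expectations of that sum, concluding that some player would deviate if a test were used.
5. With the tests eliminated, it excludes mixtures of $f$ and literals.
6. It excludes opposite literals by a further deviation to $f$.

Step 1 replaces all six. The original proof also compares $f$ with a literal, in its fifth argument, but only after eliminating the tests. The new point is that this comparison holds against *every* strategy, and that its equality case is exactly the required conclusion. We never need to estimate what a player who uses a test earns against literals, because her opponent will not use any.

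Steps 2 and 3 are the calculations of [3], with variables and clauses handled together.

## 4. The corollaries

The game $G(\phi)$ can be built in polynomial time. We use the standard facts that CNF satisfiability is NP-hard and that counting satisfying assignments is #P-hard [8].

**Corollary 2 ([3, Corollaries 1–9]).** *In symmetric two-player games, it is NP-hard to decide whether there is:*

1. *an equilibrium with total payoff at least $k$, even when $k$ is the maximum total payoff in the game;*
2. *an equilibrium paying both players at least $k$, even when $k$ is the largest amount that a distribution over outcomes can give to both;*
3. *a Pareto-optimal equilibrium;*
4. *an equilibrium paying player 1 at least $k$;*
5. *more than one equilibrium;*
6. *an equilibrium in which player 1 uses a given strategy;*
7. *an equilibrium in which player 1 does not use a given strategy.*

*It is #P-hard to count the equilibria, and to count their maximal connected sets.*

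**Proof.** A payoff exceeds $1$ only when a test is played against a literal, and then the total payoff is at most $0$. So no outcome has total payoff above $2$, while $(l,l)$ pays $(1,1)$. Thus $(1,1)$ is Pareto-optimal and maximizes both the sum and the minimum of the payoffs, whereas $(0,0)$ is not Pareto-optimal. Items 1–5 now follow from Theorem 1, with $k=2$ in item 1 and $k=1$ in items 2 and 4.

For item 6, add to $\phi$ a variable that occurs in no clause, and ask about its positive literal. For item 7, ask about $f$.

The number of equilibria is the number of satisfying assignments plus one. Since this is finite, every maximal connected set of equilibria is a single point. ∎

**The gap version.** The proof of Theorem 1 depends only on differences of payoffs within a column, and in the last two columns only on their signs. We may therefore add $n-2$ to the first two columns and replace the last column by $(0,0,\varepsilon)$, for any $\varepsilon>0$. The equilibria stay the same, and the payoffs $1$ and $0$ become $n-1$ and $\varepsilon$. This gives the gap used for inapproximability in [4].

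## 5. An application to symmetric win-lose games

The welfare argument of [3] relies on the satisfying equilibria having the maximum possible total payoff. The dominance argument does not. We can therefore run it around a rock–paper–scissors cycle, which allows all payoffs to be $0$ or $1$.

The ingredients have precedents. Mehta, Vazirani and Yazdanbod [7] link blocks of strategies through a $3\times3$ game with a unique, fully mixed equilibrium. Bilò and Mavronicolas [2] use strategies indexed by pairs of variables, and use a gadget game as the default. Berthelsen and Hansen [1] use a dominating outside option and a cyclic default in three-player zero-sum games.

Fix an odd integer $r\ge1$. The symmetric game $H_r(\phi)$ has three kinds of strategies, each with a *colour* in $\mathbb Z_3$. A player receives $1$ if her strategy *beats* her opponent's, and $0$ otherwise. In the table, $l$ ranges over literals, $c$ over tests, $v$ over variables, $i$ over $\mathbb Z_3$, and $j$ over $\mathbb Z_{3r}$.

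| Strategy | Colour | What it beats |
|---|---|---|
| coloured literal $(l,i)$ | $i$ | $(l',i-1)$ for all $l'\ne-l$ |
| comparison $(c,v,i)$ | $i$ | $(l',i)$ for all $l'\notin c$, and $(l',i+1)$ for all $l'\in v$ |
| default $f_j$ | $j \bmod 3$ | $f_{j-1}$, and every non-default strategy of colour $(j-1)\bmod 3$ |

**Theorem 3.** *The Nash equilibria of $H_r(\phi)$ are exactly the following:*

- *both players play uniformly on the defaults, with payoff $1/(3r)$ each;*
- *for a satisfying assignment $A$, both play uniformly on $A\times\mathbb Z_3$, with payoff $1/3$ each.*

**Proof.** Let $(p,q)$ be an equilibrium. Every strategy is beaten by some default, so both players earn a positive amount. Hence

$$\text{every strategy that a player uses beats some strategy that her opponent uses.} \tag{3}$$

We also use the following fact. For odd $m$, the move "switch player and subtract $1$" runs through all of $\{1,2\}\times\mathbb Z_m$ in a single cycle.

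*Suppose that no coloured literal is used.* By (3), no comparison is used either. Again by (3), if one player uses $f_j$, the other uses $f_{j-1}$. Since $3r$ is odd, both use every default. The strategy $f_j$ earns the opponent's probability of $f_{j-1}$, so indifference forces both distributions to be uniform.

*Suppose that a player uses $(l,i)$.* Let $t$ be any strategy of colour $i-1$ that her opponent uses. There is at least one, by (3). Some default of colour $i$ beats $t$, and this default also beats everything that $(l,i)$ beats. Since $(l,i)$ is a best response, it must beat $t$ too. Thus $t=(l',i-1)$ with $l'\neq-l$.

Repeating this argument around the cycle of six (player, colour) pairs shows that both players use all three colours and use only coloured literals. It also shows that each used strategy $(l,i)$ earns the opponent's whole probability of colour $i-1$. By indifference, each colour has probability $1/3$ for both players, and both earn $1/3$.

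Define distributions on $L$ by $p_i(l)=3p(l,i)$ and $q_i(l)=3q(l,i)$. Against $q$, the comparison $(c,v,i)$ earns

$$\tfrac13\bigl(1-q_i(c)+q_{i+1}(v)\bigr). \tag{4}$$

This cannot exceed $1/3$, so for every test $c$ we have

$$q_i(c)\ \ge\ \max_{v\in V} q_{i+1}(v)\ \ge\ 1/n.$$

The same holds for $p$. Each pair $(p_i,q_{i-1})$, and each pair $(q_i,p_{i-1})$, therefore satisfies (1) and (2). As in Step 2 of Theorem 1, both members of the pair equal $U_A$ for some satisfying assignment $A$. The six pairs form a single cycle, so $A$ is the same throughout.

*Conversely,* against the uniform distribution on the defaults, each default earns $1/(3r)$ and every other strategy earns $0$. Now let $A$ be satisfying, and let the opponent play uniformly on $A\times\mathbb Z_3$. The members of this set and the defaults earn $1/3$, and the other coloured literals earn less. By (4), a comparison earns

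$$\tfrac13\left(1-\frac{|A\cap c|}{n}+\frac1n\right)\le\frac13.$$

So all the listed profiles are equilibria. ∎

Items 4–7 of Corollary 2 and both counting results follow for symmetric win-lose games, by the same arguments as before. Hardness results of this kind, and others not covered here, are due to Bilò and Mavronicolas [2]. Theorem 3 also gives an inapproximability result of the kind they anticipated.

**Corollary 4.** *For symmetric win-lose games with $N$ strategies per player, it is NP-hard to distinguish the following cases:*

- *some equilibrium pays each player $1/3$;*
- *there is a unique equilibrium, and it pays each player at most $2/N$.*

**Proof.** The game $H_r(\phi)$ has $M=6n+3n(n+|C|)$ non-default strategies. Let $r$ be the least odd integer with $3r\ge M$. The game then has polynomial size, and $N=M+3r\le6r$, so $1/(3r)\le2/N$. By Theorem 3, the first case holds if $\phi$ is satisfiable, and the second holds otherwise. ∎
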